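\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\def\ep{\epsilon}
\def\p{\partial}
\def\x{\mathbf{x}}
\def\N{\mathbb{N}}
\def\Z{\mathcal{Z}}

\begin{document}

\title{Toda systems with sign-changing prescribed functions: a degree formula and blowup at noncritical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact Riemann surface $M$ of unit area we consider the Toda system
\[
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j(h_je^{u_j}-1),\qquad i=1,\dots,n,
\]
where $(a_{ij})$ is a Cartan matrix and the $h_i$ may change sign. Sun and Zhu found minimizing solutions of the $SU(3)$ system for $\rho_i\le4\pi$. We treat all parameters $\rho_i\notin4\pi\N$. For generic $h_i$ we prove that the Leray--Schauder degree has the generating function
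\[
\prod_i(1-\x_i)^{-1}\prod_{\alpha>0}(1-\x^\alpha)^{\chi(M_\alpha)},
\]
where $M_\alpha$ is the set on which all the $h_i$ occurring in the root $\alpha$ are positive. The degree thus depends on how the positivity sets meet, and compactness must fail when their intersections change. We also construct two smooth functions with regular zero sets for which the $SU(3)$ system has an unbounded sequence of solutions at every point of an open set of parameters. In this blowup neither component concentrates completely.
\end{abstract}

\section{Introduction}

Fix a compact connected Riemann surface $(M,g)$ of area one and the Cartan matrix $A=(a_{ij})$ of a complex semisimple Lie algebra of rank $n$. Given $\rho_i>0$ and $h_i\in C^2(M)$, we study
\begin{equation}\label{toda}
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j(h_je^{u_j}-1),\qquad i=1,\dots,n.
\end{equation}
Every solution satisfies $\int_Mh_ie^{u_i}=1$, so each $h_i$ has to be positive somewhere. We call $\rho$ \emph{noncritical} if no $\rho_i$ lies in $4\pi\N$. The $SU(3)$ system is the case $n=2$, $a_{12}=a_{21}=-1$.

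For $n=1$, \eqref{toda} is the Kazdan--Warner equation \cite{KW} with parameter $2\rho_1$. Its first critical case was treated by Ding, Jost, Li and Wang \cite{DJLW} for positive functions, and in \cite{SZ,Z} for sign-changing ones. Beyond that value, the degree for positive functions was introduced by Li \cite{Li} and computed by Chen and Lin \cite{CL}. For sign-changing functions with a regular zero set, De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} proved compactness and existence. They used the moving plane estimates of Chen and Li \cite{ChenLi}, which do not carry over to the noncooperative system \eqref{toda}.

The $SU(3)$ functional is bounded below exactly when $\rho_1,\rho_2\le4\pi$ \cite{JW}. Jost, Lin and Wang \cite{JLW} found minimizers on the boundary of this range for positive $h_i$, and Sun and Zhu removed the positivity. Their result includes the following one, where $K_g$ is the Gauss curvature.

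\begin{thm}[Sun--Zhu \cite{SZ1}]
Let $\rho_1=4\pi$, $\rho_2<4\pi$, and let $h_1,h_2$ be positive somewhere. If $\Delta\log h_1+8\pi-\rho_2-2K_g>0$ on $\{h_1>0\}$, then the $SU(3)$ system has a solution.
\end{thm}

See \cite{SZ2} for $\rho_1=\rho_2=4\pi$ and \cite{Fei} for singular sources. For larger parameters, the results we know of concern positive functions. Blowup then occurs only at critical parameters, and one component concentrates completely \cite{JLW,LWYZ}. Existence in positive genus was proved in \cite{BJMR}. The computation of the degree, begun in \cite{LLWY}, was completed recently.

\begin{thm}[Lee--Li--Wei--Yang--Zhang \cite{LLWYZ}]\label{thm-pos}
Let $h_1,h_2$ be smooth and positive and $4\pi k_i<\rho_i<4\pi(k_i+1)$. The degree of the $SU(3)$ system is the coefficient of $\x_1^{k_1}\x_2^{k_2}$ in $(1-\x_1)^{\chi(M)-1}(1-\x_2)^{\chi(M)-1}(1-\x_1\x_2)^{\chi(M)}$.
\end{thm}

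Singular sources and boundaries are treated in \cite{LLWYZ2,HWZ}. Our aim is to find what replaces this picture when the $h_i$ change sign.

\begin{definition}
We call $h=(h_1,\dots,h_n)$ \emph{admissible} if each $h_i$ is positive somewhere, and at each $p\in M$ there is a tangent vector $e$ with $dh_i(e)>0$ for all $i$ such that $h_i(p)=0$.
\end{definition}

This condition is open. It is also generic, since it holds when the nodal lines are regular, transversal and without triple points. For $n=2$ it says that the nodal lines are regular and that $\nabla h_1,\nabla h_2$ never have opposite directions at a common zero.

Choose simple roots with $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. For a positive root $\alpha=\sum k_i\alpha_i$ put
\[
\x^\alpha=\x^k=\x_1^{k_1}\cdots\x_n^{k_n},\qquad M_\alpha=\bigcap_{k_i>0}\{h_i>0\}.
\]
Let $G$ be the Green operator of $-\Delta$ with mean zero. Up to normalizing constants, solutions of \eqref{toda} are the fixed points of
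\[
v\mapsto\Big(\sum_ja_{ij}\rho_j\,G(h_je^{v_j})\Big/\int_Mh_je^{v_j}\Big)_{1\le i\le n}.
\]
This map is defined on those continuous $v$ of mean zero for which the denominators are positive. When its fixed point set is compact, its fixed point index is the \emph{degree} $d(\rho,h)$.

\begin{thm}\label{thm-main}
Let $h$ be admissible and $4\pi k_i<\rho_i<4\pi(k_i+1)$ with $k_i\in\N_0$. Then the solutions of \eqref{toda} are uniformly bounded, and $d(\rho,h)$ is the coefficient of $\x^k$ in
\begin{equation}\label{formula}
\prod_{i=1}^n(1-\x_i)^{-1}\prod_{\alpha>0}(1-\x^\alpha)^{\chi(M_\alpha)}.
\end{equation}
\end{thm}

For $SU(3)$ and $M_i=\{h_i>0\}$, the series is
\[
(1-\x_1)^{\chi(M_1)-1}(1-\x_2)^{\chi(M_2)-1}(1-\x_1\x_2)^{\chi(M_1\cap M_2)}.
\]
Reading off coefficients, we obtain the following.

\begin{cor}
Let $h$ be admissible and $\rho$ noncritical.

$(i)$ If $\chi(M_\alpha)\le0$ for all $\alpha>0$, then $d(\rho,h)\ge1$ and \eqref{toda} has a solution.

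$(ii)$ For $SU(3)$, suppose that $M_1$ and $M_2$ are discs which meet in $s$ discs. If $\rho_1,\rho_2\in(4\pi j,4\pi(j+1))$ with $j\le s$, then $d(\rho,h)=(-1)^j\binom sj$ and \eqref{toda} has a solution.
\end{cor}

In $(ii)$ with $j\geq1$, each of the two uncoupled equations has degree zero, so the nonzero degree comes from the overlap. The dependence on $M_1\cap M_2$ also forces a loss of compactness that has no counterpart for positive functions.

\begin{thm}\label{thm-blow}
Consider the $SU(3)$ system on any $M$.

$(i)$ There is a smooth family $(h_1^s,h_2^s)$, $s\in[0,1]$, of functions with regular zero sets such that, for every noncritical $\rho$ with $\rho_1,\rho_2>4\pi$, the quantity $\int_M(e^{u_1}+e^{u_2})$ is unbounded on the solutions of this family.

$(ii)$ There are $h_1,h_2\in C^\infty(M)$ with regular zero sets, a common zero $p$ and $\delta>0$ with the following property. For all $\rho_1,\rho_2\in(4\pi,4\pi+\delta)$, \eqref{toda} has a sequence of solutions such that
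\[
\rho_ih_ie^{u_i}\rightharpoonup4\pi\delta_p+r_i,\qquad r_i\in L^1(M),\qquad\int_Mr_i=\rho_i-4\pi>0,\qquad i=1,2.
\]
\end{thm}

Hence regularity of the zero sets, which gives compactness for one equation, is not enough for the system. The local mass $(4\pi,4\pi)$ is impossible for positive functions \cite{JLW}. Blowup without concentration was found earlier, for one equation with collapsing singular sources, by Lin and Tarantello \cite{LT}.

Several tools come from earlier work. Holonomy was used to study local masses in \cite{JLW}; see \cite{LYZ,LLWYZ2} for related integrality results. Freezing small coefficients and then factoring the degree into local terms is the strategy of Hu, Wang and Zhang \cite{HWZ} for positive functions. The last step of Lemma \ref{lem-weyl} imitates Kac's proof of the character formula \cite[Chapter 10]{Kac}. Theorem \ref{thm-pos} is not used.

In Sect.~2 we analyse sequences of bounded mass. In Sect.~3 we bound $\int_Me^{u_i}$. Theorem \ref{thm-main} is proved in Sect.~4 and Theorem \ref{thm-blow} in Sect.~5. The letters $c,C$ denote positive constants that may change. We omit the index of a sequence and pass to subsequences freely.

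\section{Analysis on sequences with bounded mass}

Put $b_{ij}=(\alpha_i,\alpha_j)=d_ia_{ij}$, where $d_i=(\alpha_i,\alpha_i)/2$. The matrix $(b_{ij})$ is symmetric and positive definite, and $-3\le a_{ij}\le0$ for $i\ne j$. Each principal submatrix $A_J$ is again a Cartan matrix. Set
\[
Q(k)=\sum_{i,j}b_{ij}k_ik_j-2\sum_id_ik_i=\sum_id_ik_i\big((Ak)_i-2\big).
\]
We shall use twice that
\begin{equation}\label{Qpos}
k\in\N_0^n\setminus\{0\},\ Q(k)=0\quad\Longrightarrow\quad k_i>0\text{ and }(Ak)_i\ge2\text{ for some }i.
\end{equation}

Let $\Gamma(z,w)=-\frac1{2\pi}\log|z-w|$. A \emph{kernel} on $M$ is a function $K=G+R$ with $R$ smooth and symmetric. In a conformal coordinate, $K-\Gamma$ is smooth. We write $K\mu=\int K(\cdot,y)\mu(y)\,dy$. If $N$ is the Dirichlet Green operator of a disc, the Brezis--Merle inequality \cite[Theorem 1]{BM} says that $\int e^{N|f|}\le C(\beta)$ whenever $\|f\|_{L^1}\le\beta<4\pi$. The same holds for $K-\min K$ on $M$.

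\begin{lem}\label{lem-poh}
Let $K$ be a kernel on $M$, or $K=\Gamma$ on a disc. Let $\mu_i=H_ie^{v_i}$ be bounded, with $v=AK\mu$. Let $X$ be a smooth compactly supported vector field, and suppose that the $H_i$ are $C^1$ near its support. Then
\[
\sum_id_i\int\big(XH_i\,e^{v_i}+\mu_i\operatorname{div}X\big)+\frac12\sum_{i,j}b_{ij}\iint K_X(x,y)\mu_i(x)\mu_j(y)=0,
\]
where $K_X=X(x)\cdot\nabla_xK+X(y)\cdot\nabla_yK$ is bounded.
\end{lem}

\begin{proof}
Expand $\sum_id_i\int\operatorname{div}(\mu_iX)=0$ and symmetrize. Boundedness follows from
\begin{equation}\label{KX}
\Gamma_X(z,w)=-\frac1{2\pi}\operatorname{Re}\frac{X(z)-X(w)}{z-w}.\qedhere
\end{equation}
\end{proof}

We may apply the lemma to a subsystem $A_J$, absorbing the other components into the $H_i$. Taking $n=1$ and $X$ constant near a point $P$, we get the balancing condition
\begin{equation}\label{balance}
\mu=e^{F+2\Gamma\mu}\rightharpoonup4\pi\delta_P,\quad\nabla F\to\nabla F_0\text{ uniformly}\quad\Longrightarrow\quad\nabla F_0(P)=0.
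\end{equation}

\begin{prop}\label{prop-conc}
On an open subset of $M$ or $\mathbb C$, consider a sequence of continuous solutions of
\[
-\Delta v_i=\sum_ja_{ij}\mu_j+f_i,\qquad\mu_i=H_ie^{v_i},\qquad|H_i|\le C\lambda_i,
\]
with constants $0<\lambda_i\le C$. Assume that $v_i,\mu_i$ are bounded in $L^1_{\rm loc}$ and $f_i$ in $L^\infty_{\rm loc}$. Assume also that every point has a neighborhood $B$ in which, for each $i$, one of the following holds along the sequence:

{\rm(a)} $H_i>0$ and $\log(H_i/\lambda_i)$ is bounded in $C^2(B)$;

{\rm(b)} $\int_B\mu_i^+\le1$.

\noindent Then there are a locally finite set $\mathcal B$, vectors $k(p)\in\N_0^n\setminus\{0\}$ for $p\in\mathcal B$, and $r_i\in L^1_{\rm loc}$ such that, along a subsequence:

$(i)$ $\mu_i\rightharpoonup r_i+4\pi\sum_{p\in\mathcal B}k_i(p)\delta_p$;

$(ii)$ $|\mu_i|\le C\lambda_i$ locally, away from the points $p$ with $k_i(p)>0$, and {\rm(a)} holds for $i$ near those points;

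$(iii)$ if $\mathcal B\ne\emptyset$, then $\lambda_i\to0$ for some $i$.
\end{prop}

In particular, if $\lambda_i\to0$, then both $\mu_i$ and $|\mu_i|$ converge to $4\pi\sum_pk_i(p)\delta_p$.

\begin{proof}
\textbf{Step 1.} We may assume that $\lambda_i$, $\mu_i$ and $|\mu_i|$ converge. Let $\mathcal B$ be the set where the limit of $\sum_i|\mu_i|$ has an atom of size at least $1$. We work in a small conformal disc $B$, with the conformal factor absorbed into $H_i$ and $f_i$.

If the centre is not in $\mathcal B$, then $\sum_j\|\mu_j\|_{L^1(B)}\le1$, and $|v_i|\le3\sum_jN|\mu_j|+C$ in a smaller disc. So $e^{v_i}$ is bounded in $L^2$ there, and elliptic estimates bound $v_i$ near the centre. Thus $v$ is locally bounded off $\mathcal B$.

From now on $B$ is centred at $p=0\in\mathcal B$ and $\overline B\cap\mathcal B=\{0\}$. By the maximum principle, $v=AN\mu+O(1)$ in $B$. Let $J$ be the set of $i$ for which (a) holds and the limit of $\mu_i$ has an atom $\sigma_i>0$ at $0$. After shrinking $B$, (b) holds for all $i\notin J$.

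\textbf{Step 2.} We show that $|\mu_i|\le C\lambda_i$ for $i\notin J$. Put $\psi_j=N\mu_j^-$ and $\theta=A\psi$, and note that $\psi_j=0$ for $j\in J$. The off-diagonal entries of $A$ are nonpositive, so
\[
v_i\le2N\mu_i^+-\theta_i+C.
\]
For $i\notin J$, $e^{2N\mu_i^+}$ is bounded in $L^4$. Hence
\[
\sum_{i,j}b_{ij}\int_B\nabla\psi_i\cdot\nabla\psi_j=\sum_{i\notin J}d_i\int_B\theta_i\mu_i^-\le C\sum_{i\notin J}\int_Be^{2N\mu_i^+}\theta_i^+e^{-\theta_i}\le C.
\]
By the Moser--Trudinger inequality, $e^{|\theta_i|}$ is bounded in $L^4$. So $\mu_i$ is bounded in $L^2$ for $i\notin J$. Then $\theta$ and $N\mu_i^+$ are bounded, and $v_i\le C$ for these $i$. This proves the claim and shows that $J\ne\emptyset$.

\textbf{Step 3.} We show that $\sigma_j\in4\pi\N$ for $j\in J$. All indices in this step belong to $J$. Write $\log\mu_i=\sum_ja_{ij}y_j$. By (a) and Step 2, $-\Delta y_j=\mu_j+g_j$ with $g_j$ bounded. Take Chevalley generators with
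\[
[\mathsf h_j,\mathsf e_i]=a_{ij}\mathsf e_i,\qquad[\mathsf h_j,\mathsf f_i]=-a_{ij}\mathsf f_i,\qquad[\mathsf e_i,\mathsf f_j]=\delta_{ij}\mathsf h_i.
\]
Let them act on the sum of the fundamental representations, with a Hermitian product such that $\mathsf e_i^*=\mathsf f_i$. Put
\[
Y=\sum_jy_j\mathsf h_j,\qquad U=\frac12\Big(\p_zY+\sum_j\sqrt{\mu_j}\,\mathsf e_j\Big).
\]
The connection $d+U\,dz-U^*d\bar z$ is unitary. Its curvature is
\[
-\big(\p_{\bar z}U+\p_zU^*+[U,U^*]\big)\,dz\wedge d\bar z=\frac14\sum_jg_j\mathsf h_j\,dz\wedge d\bar z.
\]
The holonomy of a unitary connection around a disc differs from the identity by at most the integral of the norm of the curvature. So the holonomy along $\p B_s$ is $\mathrm{Id}+O(s^2)$.

Let $o(1)$ refer to the limit along the sequence followed by $r\to0$. We have $\sum_j\int_{B_{2r}\setminus B_r}\mu_j=o(1)$. By the Fubini and Cauchy--Schwarz inequalities, there is $s\in[r,2r]$ with $\sum_j\int_{\p B_s}\sqrt{\mu_j}=o(1)$. Discarding the terms in $\mathsf e_j,\mathsf f_j$ therefore changes the holonomy by $o(1)$. The remaining connection form is $\frac{\sqrt{-1}}2{*}dY$, whose values commute. Its integral over $\p B_s$ is $-\frac{\sqrt{-1}}2\sum_j\sigma_j\mathsf h_j+o(1)$. Consequently $\exp\big(\frac{\sqrt{-1}}2\sum_j\sigma_j\mathsf h_j\big)=\mathrm{Id}$. Applying this to the highest weight vectors gives $\sigma_j=4\pi k_j$ with $k_j\in\N$. With $k_j=0$ for $j\notin J$, we obtain $(i)$ and $(ii)$.

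\textbf{Step 4.} For $i\in J$ we have $\mu_i=\tilde H_i\exp\big(\sum_{j\in J}a_{ij}\Gamma(1_B\mu_j)\big)$, where $\nabla\log\tilde H_i$ is bounded near $0$. Apply Lemma \ref{lem-poh} with $X=\zeta(z/r)z$, where $\zeta$ is a cut-off function equal to $1$ near $0$. Pass to the limit and then let $r\to0$. The functions $\Gamma_X$ are uniformly bounded, equal $-1/2\pi$ near $(0,0)$, and tend to zero elsewhere. Hence $2\sum d_i\sigma_i=\frac1{4\pi}\sum b_{ij}\sigma_i\sigma_j$, that is, $Q(k)=0$.

Choose $i$ as in \eqref{Qpos}, and let $\bar v_i(s)$ be the mean of $v_i$ on $\p B_s$. Fix a small $s_0$. For each $s_1<s_0$, far enough along the sequence,
\[
-2\pi s\,\bar v_i'(s)=\sum_ja_{ij}\int_{B_s}\mu_j+O(s^2)\ge6\pi\qquad(s_1\le s\le s_0).
\]
So $\bar v_i(s)\ge-3\log s-C$, with $C$ independent of $s_1$. Jensen's inequality gives $C\ge\int_B\mu_i\ge c\lambda_i(s_1^{-1}-s_0^{-1})$. Since $s_1$ is arbitrary, $\lambda_i\to0$.
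\end{proof}

\section{The upper bound for $\int_Me^{u_i}$}

We consider the more general problem
\begin{equation}\label{gen}
\mu_i=\lambda_ih_ie^{v_i},\qquad v=AG\mu,\qquad\lambda_i>0,
\end{equation}
and write
\[
m_i=\int_M\mu_i,\qquad E=\sum_i\lambda_i\int_Me^{v_i}.
\]
Solutions of \eqref{toda} correspond to $m_i=\rho_i$, through $\rho_ie^{u_i}=\lambda_ie^{v_i}$. Let $Z_i=\{h_i=0\}$ and $Z=\bigcup_iZ_i$.

\begin{lem}\label{lem-X}
If $h$ is admissible, there is a smooth vector field $X$, holomorphic near $Z$, with $Xh_i>0$ on $Z_i$ for all $i$.
\end{lem}

\begin{proof}
A partition of unity gives a smooth $X_0$ with $X_0h_i>0$ on $Z_i$. The set $Z$ is a finite union of curves. So there is a cut-off function $\zeta$, equal to $1$ near $Z$, with $\|\zeta\bar\p X_0\|_{L^4}$ as small as we like.

The operator $\bar\p$ on vector fields is Fredholm from $W^{1,4}$ to $L^4$. By unique continuation, its cokernel is spanned by smooth forms supported in a fixed disc whose closure misses $Z$. Hence there is a smooth $X_1$ with $\bar\p X_1=\zeta\bar\p X_0$ outside that disc and $\|X_1\|_{C^0}\le C\|\zeta\bar\p X_0\|_{L^4}$. Take $X=X_0-X_1$.
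\end{proof}

\begin{prop}\label{prop-vol}
Let $h$ range over a compact subset of $C^2(M)^n$ consisting of admissible tuples, and let $\Lambda>0$. Then $E\le C$ for all solutions of \eqref{gen} with $m_i\le\Lambda$ for all $i$.
\end{prop}

\begin{proof}
It suffices to treat a neighborhood of one admissible tuple. Take $X$ from Lemma \ref{lem-X}, and a cut-off function $\zeta$ equal to $1$ near $Z$ and supported where $X$ is holomorphic. Throughout a small neighborhood we have
\begin{equation}\label{Xh}
Xh_i\ge c-Ch_i^2\ \text{ on }M,\qquad|h_i|\ge c\ \text{ on }\operatorname{supp}(1-\zeta).
\end{equation}
Put
\[
w_i=G\mu_i,\qquad S=2+\sum_i\|\nabla w_i\|_{L^1},\qquad T=\sum_i\|\mu_i\|_{L^1}.
\]

\textbf{Step 1.} For Lipschitz $\varphi$ we have $\int\varphi\mu_i=\int\nabla\varphi\cdot\nabla w_i+m_i\int\varphi$. The choice $\varphi=h_i^+$ gives $m_i\ge-CS$, and so
\begin{equation}\label{test}
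\Big|\int_M\varphi\mu_i\Big|\le CS\|\varphi\|_{C^1}.
\end{equation}
Taking $\varphi=h_i$, we get $\lambda_i\int h_i^2e^{v_i}\le CS$. It follows that
\[
T\le C(SE)^{1/2},\qquad\int_M(1-\zeta)|\mu_i|\le CS.
\]
Write $G_X=(1-\zeta(x))(1-\zeta(y))G_X+R_1$. By \eqref{KX} and the choice of $\zeta$, $R_1$ is smooth on $M\times M$. Using \eqref{test} in each variable, we find $|\iint G_X\mu_i\mu_j|\le CS^2$. Lemma \ref{lem-poh} and \eqref{Xh} now give $E\le CS^2+CT$. Therefore
\begin{equation}\label{ET}
E\le CS^2,\qquad T\le CS^{3/2}.
\end{equation}

\textbf{Step 2.} It remains to bound $S$. Let $p_s$ be the heat kernel. For $s\le1$,
\[
0\le p_s(x,y)\le Cs^{-1}e^{-\operatorname{dist}(x,y)^2/Cs},\qquad\|\nabla p_s(\cdot,y)\|_{L^1}\le Cs^{-1/2}.
\]
Put $\tau=S^{-4}$, $P=e^{\tau\Delta}$ and $L=\int_0^\tau p_s\,ds$. The operator $L$ is positive semidefinite, and
\[
0\le L(x,y)\le C\tau\operatorname{dist}(x,y)^{-2},\qquad w_i-Pw_i=L\mu_i-\tau m_i.
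\]
Define
\[
\mathcal E=\sum_{i,j}b_{ij}\int_M\nabla e^{\tau\Delta/2}w_i\cdot\nabla e^{\tau\Delta/2}w_j=\sum_id_i\int_M\mu_i\,Pv_i.
\]
Since $\|\nabla(w_i-e^{\tau\Delta/2}w_i)\|_{L^1}\le C\sqrt\tau\,T\le C$, we have
\begin{equation}\label{lower}
S^2\le C\mathcal E+C.
\end{equation}

\textbf{Step 3.} Let $\kappa_i=\max Pv_i\ge0$. The kernel of $PG$ is $O(\log S)$, so $\kappa_i\le CT\log S$. Jensen's inequality gives $\lambda_ie^{Pv_i}\le P(\lambda_ie^{v_i})\le CE/\tau$. Hence $\kappa_i+\log\lambda_i\le C\log S$ by \eqref{ET}. Next,
\[
\int_M\mu_i\,Pv_i\le\Lambda\kappa_i+\int_M(\kappa_i-Pv_i)\mu_i^-,
\]
and we split
\[
\kappa_i-Pv_i=(\kappa_i+\log\lambda_i)-\log(\lambda_ie^{v_i})+(v_i-Pv_i).
\]
The first term contributes at most $CT\log S$. The second contributes at most $C$, because $-s\log s\le1$. For the third we use $b_{ij}\le0$ for $i\ne j$ and the positivity of $L$:
\begin{align*}
\sum_id_i\int_M(v_i-Pv_i)\mu_i^-&=\sum_{i,j}b_{ij}\int_M\mu_i^-\big(L\mu_j^+-L\mu_j^--\tau m_j\big)\\
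&\le\sum_ib_{ii}\int_M\mu_i^-L\mu_i^++C\tau T^2.
\end{align*}
If $h_i(x)<0<h_i(y)$, then $|h_i(x)h_i(y)|\le C\operatorname{dist}(x,y)^2$. Therefore $\int\mu_i^-L\mu_i^+\le C\tau E^2\le C$.

Altogether $\mathcal E\le CT\log S+C$. With \eqref{ET} and \eqref{lower} this gives $S^2\le CS^{3/2}\log S$. So $S$ is bounded, and so is $E$.
\end{proof}

The next lemma does not require admissibility.

\begin{lem}\label{lem-comp}
Consider a sequence of solutions of \eqref{gen} with $E\le C$ and with $h$ converging in $C^2$. Then Proposition \ref{prop-conc} applies, and $k_i(p)=0$ unless the limit of $h_i$ is positive at $p$. If moreover $m=\rho$ is fixed and noncritical, the corresponding solutions of \eqref{toda} are uniformly bounded.
\end{lem}

\begin{proof}
Jensen's inequality gives $\lambda_i\le E$. Also $\mu$, and hence $v$, is bounded in $L^1$. Where the limit of $h_i$ is positive, (a) holds. At the other points (b) holds, since $\int_B\mu_i^+\le E\sup_Bh_i^+$.

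If $\lambda_i\to0$, then $m_i$ tends to a point of $4\pi\N_0$. For $m=\rho$ noncritical this is impossible. So $\lambda_i\ge c$ and $\mathcal B=\emptyset$, and $v$ is bounded.
\end{proof}

This proves the first assertion of Theorem \ref{thm-main}.

\section{Completion of the proof of Theorem \ref{thm-main}}

We first express the degree through problems with small fixed $\lambda_i$. We then drive their solutions to the critical points of a Morse function, and finally compute the contribution of each critical point.

We use the standard properties of the fixed point index \cite{GD}: additivity, homotopy invariance, the product formula, commutativity, and restriction to a subspace containing the range. By commutativity we may take the densities $\mu\in L^2(M)^n$ as unknowns. All the maps below are compact on bounded sets.

\subsection{Reduction to small coefficients}\label{sec-red}

For $H\in L^\infty(M)^n$ and a kernel $K$, put
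\[
\Phi_{H,K}(\mu)_i=H_i\exp\Big(\sum_ja_{ij}K\mu_j\Big).
\]
Let $h$ be admissible and $k\in\N_0^n$. By Proposition \ref{prop-vol} and Lemma \ref{lem-comp}, the fixed points of $\Phi_{\ep h,G}$ with $m_i\le\Lambda$ have two properties. They are bounded while $\ep$ stays in a compact subset of $(0,\infty)$, and their masses approach $4\pi\N_0^n$ as $\ep\to0$. So for small $\ep$ we may define $c_k(h)$ as the index of $\Phi_{\ep h,G}$ on
\[
\{\mu:|m_i-4\pi k_i|<1\text{ for all }i\}.
\]
It does not depend on $\ep$, and it is constant along paths of admissible tuples. Put $\Z(h)=\sum_kc_k(h)\x^k$.

\begin{lem}\label{lem-sum}
For noncritical $\rho$, $d(\rho,h)$ is the sum of the $c_k(h)$ over all $k$ with $4\pi k_i<\rho_i$ for every $i$.
\end{lem}

\begin{proof}
For $\ell>0$ define
\begin{equation}\label{cutoff}
\Phi^\ell(\mu)_i=\lambda_ih_ie^{v_i},\qquad v=AG\mu,\qquad\lambda_i=\frac{\rho_i}{\max\{\rho_i/\ell,\int_Mh_ie^{v_i}\}}.
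\end{equation}
At a fixed point we have $\lambda_i\le\ell$ and $m_i\le\rho_i$, and for each $i$ one of these is an equality.

By Proposition \ref{prop-vol}, $\lambda_i\le E\le C$ independently of $\ell$. So for large $\ell$ the fixed points are the solutions of \eqref{toda}, and the total index is $d(\rho,h)$.

Let $\ell$ vary in a compact subset of $(0,\infty)$. Blowup would give $\lambda_i\to0$ for some $i$, hence $m_i=\rho_i\in4\pi\N$, which is false. So the total index does not depend on $\ell$.

For small $\ell=\ep$ the masses are close to $4\pi\N_0$. Thus $m_i<\rho_i$ and $\lambda_i=\ep$ for all $i$. The fixed points of $\Phi^\ep$ are then exactly those of $\Phi_{\ep h,G}$ with $m_i<\rho_i$ for all $i$, and the two maps agree near them.
\end{proof}

It remains to prove that
\begin{equation}\label{goal}
\Z(h)=\prod_{\alpha>0}(1-\x^\alpha)^{\chi(M_\alpha)}.
\end{equation}

\subsection{Localization}

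Let $D$ be the unit disc and $D'=\{|z|<1/2\}$. Put
\[
q_+=|z|^2,\qquad q_-=-|z|^2,\qquad q_0=\operatorname{Re}z^2.
\]
Take finitely many conformal copies $D_p\supset D_p'$ of $D\supset D'$ in $M$, with disjoint closures. For each of them choose $J_p\subset\{1,\dots,n\}$, $q_p\in\{q_+,q_-,q_0\}$ and $k(p)\in\N_0^{J_p}$. Let $\mathcal O$ be the open set of $\mu$ such that, for all $i$ and $p$,
\begin{equation}\label{window}
\big|\,\|\mu_i\|_{L^1(D_p')}-4\pi k_i(p)\big|<1,\qquad\|\mu_i\|_{L^1(M\setminus\bigcup D_p')}<1.
\end{equation}
We consider maps $\Phi_{\ep V,G+R}$ with $V$ bounded and such that, on $D_p$,
\[
V_i\le0\quad(i\notin J_p),\qquad V_i=\exp(\mathrm{const}+t_pq_p+\psi_{i,p})\quad(i\in J_p).
\]
Here $\|\psi_{i,p}\|_{C^2}\le C_0$ and $\|R\|_{C^2}\le C_0$.

\begin{lem}\label{lem-conf}
There is $t_0$, depending only on $C_0$, the discs and the $k(p)$, with the following property. Along any continuous path of such data with all $t_p\ge t_0$, the index on $\mathcal O$ is defined for all small $\ep$. It is independent of $\ep$ and constant along the path.
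\end{lem}

\begin{proof}
Proposition \ref{prop-conc} applies, with $\lambda_i=\ep$, to fixed points in $\overline{\mathcal O}$. Indeed, (a) holds on $\overline{D_p'}$ for $i\in J_p$, and (b) holds in all other cases. So the fixed points are bounded while $\ep$ stays away from $0$. As $\ep\to0$, the measures $|\mu_i|$ converge to sums of atoms in $\bigcup\overline{D_p'}$, with weights in $4\pi\N$.

Apply Lemma \ref{lem-poh} to the subsystem $J_p$ and $X=\zeta\nabla q_p$, where $0\le\zeta\in C_c^\infty(D_p)$ equals $1$ on $D_p'$. The components outside $J_p$ tend to zero locally uniformly in $D_p$, so their potentials have bounded gradient on the support of $X$. In the limit we get $t_p|z|^2\le C$ for every atom $z\in\overline{D_p'}$, with $C$ independent of the $t_p$. For large $t_0$ the atoms therefore lie in the open discs $D_p'$. The left-hand sides in \eqref{window} then tend to $0$, so there is no fixed point on $\p\mathcal O$ for small $\ep$.
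\end{proof}

A special case, with a single disc and $V=0$ outside it, is the \emph{model problem}
\begin{equation}\label{model}
\mu_i=\ep\exp\Big(tq_*+\sum_{j\in J}a_{ij}\Gamma\mu_j\Big)\quad\text{in }D,\qquad i\in J,\quad *\in\{+,-,0\}.
\end{equation}
For $k\in\N_0^J$ let $c_k^*$ be its index on $\mathcal O$, for $t$ large and then $\ep$ small. Put $\Z_J^*=\sum_kc_k^*\x^k$, and $\Z_\emptyset^*=1$. For $k=0$ there is no blowup, and letting $\ep$ decrease to $0$ gives $c_0^*=1$. So these series are invertible.

Let $h$ be admissible and let $X$ be given by Lemma \ref{lem-X}. We need a smooth Morse function $f$ with $Xf>0$ on $Z$. Start from $\sum_i\psi(h_i)$, where $\psi'\ge0$, $\psi'(0)>0$ and $\psi'$ is supported close to $0$, and approximate it in $C^1$. Using the Morse lemma and a diffeomorphism supported near the critical points, we can arrange that each critical point $p$ has a conformal disc $D_p$ on which
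\[
f=f(p)+\beta_pq_{*(p)},\qquad\beta_p>0.
\]
We take these discs with disjoint closures that miss $Z$, and put $J_p=\{i:h_i(p)>0\}$. Gluing $X$ near $Z$ to $\nabla f$, we get a field $Y$ with the following properties: $Yh_i>0$ on $Z_i$; $Y=\nabla f$ near the critical points; and $Yf>0$ at all other points.

\begin{lem}\label{lem-prod}
For every such $f$ we have $\Z(h)=\prod_p\Z_{J_p}^{*(p)}$, where $p$ runs over the critical points of $f$.
\end{lem}

\begin{proof}
Fix $k$. The tuples $he^{tf}$ are admissible, so $c_k(h)=c_k(he^{tf})$. Consider fixed points of $\Phi_{\ep he^{tf},G}$ with $|m_i-4\pi k_i|<1$, and let $\ep\to0$. Then $|\mu_i|$ converges to a sum of atoms in $\{h_i>0\}$ of total weight $4\pi k_i$.

We have $Yh_i\ge-C|h_i|$ on $M$. Lemma \ref{lem-poh} therefore gives
\[
t\sum_id_i\int_M(Yf)\mu_i\le C(k)+o(1),
\]
with $C(k)$ independent of $t$. For large $t$, all atoms thus lie in $\bigcup D_p'$. So $c_k(h)$ is the sum of the indices on the sets \eqref{window}, taken over all choices of $k(p)\in\N_0^{J_p}$ with $\sum_pk(p)=k$.

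Write the area element on $D_p$ as $e^{\phi_p}dx\,dy$. Choose a smooth symmetric $R$ such that $G+R$ equals $\Gamma$ on each $D_p\times D_p$ and vanishes on $D_p\times D_{p'}$ for $p\ne p'$. Lemma \ref{lem-conf} applies, for large $t$, to the path
\[
K=G+sR,\qquad V_i=e^{tf}\Big((1-s)h_i+s\sum_{p:\,i\in J_p}e^{-\phi_p}1_{D_p}\Big),\qquad0\le s\le1.
\]
At $s=1$, restrict the map to densities $\mu_i$ supported in the discs with $i\in J_p$. In the unknowns $e^{\phi_p}\mu_i|_{D_p}$ it is a product of model problems. For small $\ep$, its fixed points in $\mathcal O$ are those in the product of the model sets. The product formula gives the result.
\end{proof}

\subsection{The local factors}

\begin{lem}\label{lem-weyl}
For every $J$,
\[
\Z_J^+=\Z_J^-=(\Z_J^0)^{-1}=\prod_{\alpha>0,\ \operatorname{supp}\alpha\subset J}(1-\x^\alpha).
\]
\end{lem}

\begin{proof}
Replacing $A$ by $A_J$, we may assume that $J=\{1,\dots,n\}$, and we drop it from the notation.

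\textbf{Step 1.} Apply Lemma \ref{lem-prod} on the sphere with $h_i\equiv1$. There are Morse functions whose numbers of maxima, saddles and minima are $(1,0,1)$, $(2,1,1)$ and $(1,1,2)$. Hence
\[
\Z^-\Z^+=(\Z^-)^2\Z^0\Z^+=\Z^-\Z^0(\Z^+)^2,
\]
so $\Z^+=\Z^-=(\Z^0)^{-1}$. Write $c_k=c_k^+=c_k^-$.

\textbf{Step 2.} Allow separate coefficients $\ep_i>0$ in \eqref{model}. Integrating $\sum_id_i\operatorname{div}(\mu_iz)$ over $D$ gives, for $*=\pm$,
\begin{equation}\label{dil}
\pm2t\sum_id_i\int_D|z|^2\mu_i-\sum_id_i\int_{\p D}\mu_i=4\pi Q(m/4\pi).
\end{equation}
If $c_k\ne0$, both models have solutions in $\mathcal O$ for all small $\ep$. As $\ep\to0$, $m\to4\pi k$ and the boundary term tends to zero. The two signs give $Q(k)\ge0$ and $Q(k)\le0$. So $c_k=0$ unless $Q(k)=0$. In particular $\Z^-$ is a polynomial.

\textbf{Step 3.} We claim that $\Z^-$ vanishes identically when $\x_i=1$, for each $i$. Take $*=-$. By \eqref{dil}, every solution, for arbitrary $\ep_1,\dots,\ep_n$, satisfies $Q(m/4\pi)\le0$. Hence $m$ is bounded and $\sum_j\int_{D\setminus D'}\mu_j\le C/t$.

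Fix $t$ so large that the last sum is less than $1$, and that Lemma \ref{lem-conf} applies to the finitely many $k$ with $Q(k)\le0$. Since $\Gamma\mu_j$ is bounded in $L^1(D)$, Jensen's inequality shows that solutions exist only if all $\ep_j\le C_1$, for some constant $C_1$. Proposition \ref{prop-conc} thus applies to every sequence of solutions, with $\lambda_j=\ep_j$.

Now keep $\ep_j=\ep$ for $j\ne i$, and let $\ep_i$ run from $\ep$ to $C_1+1$. The solutions stay bounded. If $\ep$ is small, the masses $m_j$, $j\ne i$, stay within $1/2$ of $4\pi\N_0$. So for given $(k_j)_{j\ne i}$, the index on $\{|m_j-4\pi k_j|<1\text{ for }j\ne i\}$ is constant. It equals $\sum_{k_i}c_k$ at the start and $0$ at the end. This proves the claim.

\textbf{Step 4.} Put $c_k=0$ for $k\notin\N_0^n$. Let $k\in\N_0^n\setminus\{0\}$ satisfy $Q(k)=0$, and choose $i$ as in \eqref{Qpos}. With $e_i$ the $i$th unit vector,
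\[
Q(k+se_i)=2d_is\big(s+(Ak)_i-1\big).
\]
So the only other zero of $Q$ on this line is $k'=k-((Ak)_i-1)e_i$, and the sum of its entries is smaller. Steps 2 and 3 give $c_k=-c_{k'}$. By induction, at most one polynomial has constant term $1$ and the properties found in Steps 2 and 3.

Let $\varrho$ be half the sum of the positive roots and $\mathcal W$ the Weyl group. Weyl's denominator identity reads
\[
\prod_{\alpha>0}(1-\x^\alpha)=\sum_{w\in\mathcal W}\det(w)\,\x^{\varrho-w\varrho}.
\]
This polynomial has constant term $1$ and is divisible by each $1-\x_i$. Its exponents lie on $\{Q=0\}$, because $Q(k)=|\varrho-\sum k_i\alpha_i|^2-|\varrho|^2$. It therefore equals $\Z^-$.
\end{proof}

Let $\iota(p)$ be the index of the field $Y$ at a critical point $p$ of $f$. It is $1$ at an extremum and $-1$ at a saddle. Since $\operatorname{supp}\alpha\subset J_p$ means $p\in M_\alpha$, Lemmas \ref{lem-prod} and \ref{lem-weyl} give
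\[
\Z(h)=\prod_{\alpha>0}(1-\x^\alpha)^{\sum_{p\in M_\alpha}\iota(p)}.
\]
On $M_\alpha$ put $\varphi=\sum_{i\in\operatorname{supp}\alpha}\log h_i$. Then $Y\varphi\to+\infty$ at $\p M_\alpha$. For large $s$, the set $\{\varphi\ge-s\}$ is therefore a compact surface with boundary and a deformation retract of $M_\alpha$. It contains all zeros of $Y$ in $M_\alpha$, and $Y$ points inward along its boundary. The Poincar\'e--Hopf theorem gives $\sum_{p\in M_\alpha}\iota(p)=\chi(M_\alpha)$. This proves \eqref{goal}, and Theorem \ref{thm-main} follows from Lemma \ref{lem-sum}. \hfill$\square$

\section{Proof of Theorem \ref{thm-blow}}

In this section $A$ is the Cartan matrix of $SU(3)$, and $d_1=d_2=1$.

\subsection{Proof of $(i)$}

Choose $h_1^0,h_2^0$ with regular zero sets, whose positivity sets are two round annuli with disjoint closures in a coordinate disc. Keep the first function fixed. Move the second by an isotopy until the outer circles cross transversally and the annuli overlap in one disc. Both end pairs are admissible, and their series \eqref{formula} are
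\[
\frac1{(1-\x_1)(1-\x_2)}\qquad\text{and}\qquad\frac{1-\x_1\x_2}{(1-\x_1)(1-\x_2)}.
\]
For $\rho_1,\rho_2>4\pi$ the degrees are $1$ and $0$. If $\int_M(e^{u_1}+e^{u_2})$ were bounded along the family, Lemma \ref{lem-comp} would bound all solutions, and the two degrees would agree. \hfill$\square$

\subsection{The functions and the estimates for $(ii)$}

Take a conformal coordinate $z=x+\sqrt{-1}\,y$ near $\overline D$, centred at $p$, with area element $e^\phi dx\,dy$. Let $\theta\in C_c^\infty(-3,3)$ equal $e^{-s^2}$ for $|s|\le2$. Put
\[
a_\nu=\nu^{-1},\qquad l_\nu=\nu^{-3},\qquad\omega(x)=\sum_{\nu\ge10}e^{-\nu}\theta\Big(\frac{x-a_\nu}{l_\nu}\Big).
\]
The terms have disjoint supports, and $\omega$ is smooth. On $\overline D$ define
\[
h_1=e^{-\phi}y,\qquad h_2=e^{-\phi}(\omega(x)-y).
\]
Extend these to smooth functions on $M$ with regular zero sets. Enlarging their positive parts outside $\overline D$, we may assume
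\[
\gamma_i:=\int_Mh_ie^{4\pi G(\cdot,p)}>0,\qquad i=1,2.
\]
The integrals converge because $h_i(p)=0$.

We shall place one bubble of each component in the $\nu$th component of $\{0<y<\omega(x)\}$. For real $\xi$ with $|\xi-a_\nu|\le l_\nu$, write $\varpi=\omega(\xi)$. Let $B_1,B_2$ be the discs of radius $\varpi/10$ centred at $\xi+\sqrt{-1}\,\varpi/4$ and $\xi+3\sqrt{-1}\,\varpi/4$. For large $\nu$ the doubled discs $2B_1,2B_2$ are disjoint, and both $h_i$ are positive on them.

Put $\eta=1/100$. Let $\mathcal O_\nu$ be the open set of $\mu$ such that, for some $\xi$ with $|\xi-a_\nu|<l_\nu$,
\begin{equation}\label{lens}
\big|\,\|\mu_i\|_{L^1(B_i)}-4\pi\big|<\eta,\qquad\|\mu_i\|_{L^1(M\setminus B_i)}<\eta,\qquad i=1,2.
\end{equation}
Elements of $\overline{\mathcal O_\nu}$ satisfy the same conditions with weak inequalities. Fix a smooth symmetric $R$ with $G+R=\Gamma$ on $D\times D$.

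\begin{lem}\label{lem-lens}
There are $\ell_0>0$ and $C$ with the following property. Let $\nu\to\infty$, and let $\mu\in\overline{\mathcal O_\nu}$ solve
\[
\mu_i=\lambda_ih_ie^{v_i},\qquad v=AK\mu,
\]
where $0<\lambda_i\le\ell_0$, $K=G+sR$ and $s\in[0,1]$. Then
\[
\|\mu_i\|_{L^{3/2}(M\setminus2B_i)}\le C\lambda_i,\qquad\int_{2B_i}\mu_i\to4\pi,
\]
and $\mu\in\mathcal O_\nu$ for large $\nu$. The constant $C$ remains valid when $\ell_0$ is decreased.
\end{lem}

\begin{proof}
\textbf{Step 1.} Put
\[
\mathsf d=\varpi+\operatorname{dist}(\cdot,\xi),\qquad U=3\sum_j(K-\min K)\big(|\mu_j|1_{M\setminus B_j}\big).
\]
By the Brezis--Merle inequality, $e^U$ is bounded in $L^{100}$. A point outside $2B_i$ has distance at least $c\,\mathsf d$ from $B_i$, and at most $C\mathsf d$ from the other disc. As $2(4\pi+\eta)-(4\pi-\eta)\le2\pi(2+\eta)$, \eqref{lens} gives
\begin{equation}\label{outer}
e^{v_i}\le C\,\mathsf d^{-2-\eta}e^U\qquad\text{on }M\setminus2B_i.
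\end{equation}
Since $|h_i|\le C\mathsf d$, H\"older's inequality yields the $L^{3/2}$ bound.

\textbf{Step 2.} Rescale by $z=\xi+\varpi\zeta$, and put $\tilde\mu_i=\varpi^2e^\phi\mu_i$ on $\{|\zeta|<2\}$. We keep the names $B_i$ for the rescaled discs. By Step 1, the potentials of $\mu_j1_{M\setminus2B_j}$ are bounded in $W^{2,3/2}(M)$, hence equicontinuous. So there are constants $\tilde\lambda_i>0$ with
\[
\tilde\mu_i=\tilde\lambda_i\tilde h_ie^{\tilde v_i},\qquad\tilde v_i=\sum_ja_{ij}\Gamma(\tilde\mu_j1_{2B_j})+\psi_i,
\]
where $\psi_i\to0$ uniformly, $\tilde h_1=\operatorname{Im}\zeta$, and $\tilde h_2\to1-\operatorname{Im}\zeta$ in $C^2$. Outside $2B_i$ we have $\tilde\mu_i\to0$ in $L^1$, while $\tilde v_i$ is bounded in $L^1$. Jensen's inequality therefore gives $\tilde\lambda_i\to0$.

Proposition \ref{prop-conc} applies, with (a) for $i$ on $\overline{B_i}$ and (b) elsewhere. By \eqref{lens}, $\tilde\mu_i\rightharpoonup4\pi\delta_{\zeta_i}$ for some $\zeta_i\in\overline{B_i}$, and $\tilde\mu_i\to0$ locally uniformly off $\zeta_i$. In particular $\Delta\psi_i\to0$, and hence $\nabla\psi_i\to0$, uniformly near $\zeta_i$. By \eqref{balance}, $(\zeta_1,\zeta_2)$ is a critical point of
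\[
\log\operatorname{Im}\zeta_1+\log(1-\operatorname{Im}\zeta_2)+2\log|\zeta_1-\zeta_2|.
\]
Thus $\zeta_1=b+\sqrt{-1}/4$ and $\zeta_2=b+3\sqrt{-1}/4$ for some real $b$.

\textbf{Step 3.} Apply Lemma \ref{lem-poh} on $M$ with $X=\chi_0\p_x$, where $\chi_0\in C_c^\infty(D)$ is fixed and equals $1$ near $0$. We have $Xh_1=O(|h_1|)$ and $Xh_2=\chi_0e^{-\phi}\omega'+O(|h_2|)$. Hence
\[
\int_D\chi_0\,\omega'(x)\,\lambda_2e^{v_2}\,dx\,dy=O(1).
\]
Since $|\omega'(\xi)|\le2\varpi/l_\nu\le C\varpi^{9/10}$, we have $|\omega'|\le C\mathsf d^{9/10}$. By \eqref{outer}, the part of the integral outside $2B_2$ is bounded.

On $2B_2$ we have $\omega'=-2\omega\,(x-a_\nu)/l_\nu^2$ and $x=\xi+O(\varpi)$. Moreover $\int_{2B_2}\omega\lambda_2e^{v_2}\,dx\,dy$ lies between two positive constants, because $\omega-y$ is comparable to $\omega$ there. It follows that $|\xi-a_\nu|\le Cl_\nu^2$.

Now replace $\xi$ by $\xi+b\varpi$. The new value is within $o(l_\nu)$ of $a_\nu$, and the new discs are asymptotically centred at the atoms. So the first quantity in \eqref{lens} tends to $0$, and the second is at most $C\ell_0+o(1)$. For small $\ell_0$ this gives $\mu\in\mathcal O_\nu$.
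\end{proof}

For $K=G$, let $\lambda_i\to\bar\lambda_i$ along such a sequence. The lemma gives $\mu_i\rightharpoonup4\pi\delta_p+r_i$, where
\[
r_i=\bar\lambda_ih_i\exp\Big(4\pi G(\cdot,p)+\sum_ja_{ij}Gr_j\Big),\qquad\|Gr_j\|_{L^\infty}\le C\ell_0.
\]
Decreasing $\ell_0$, we obtain
\begin{equation}\label{mass}
\lim m_i=4\pi+\bar\lambda_i\big(\gamma_i+O(\ell_0)\big)\ge4\pi+\bar\lambda_i\gamma_i/2.
\end{equation}

\subsection{Completion of the proof of $(ii)$}

Put $\delta=\min\{1,\ell_0\gamma_1/2,\ell_0\gamma_2/2\}$, and let $\rho_1,\rho_2\in(4\pi,4\pi+\delta)$. Fixed points of the map $\Phi^{\ell_0}$ in \eqref{cutoff} satisfy $m_i\le\rho_i$. If they lie in $\mathcal O_\nu$ with $\nu$ large, \eqref{mass} shows that $\lambda_i<\ell_0$, so $m_i=\rho_i$. They are therefore solutions of \eqref{toda}, and as $\nu\to\infty$ they have the asserted behaviour. It suffices to prove that $\Phi^{\ell_0}$ has index $-1$ on $\mathcal O_\nu$ for all large $\nu$.

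Fix a large $\nu$. Proposition \ref{prop-conc} applies to sequences of solutions in $\overline{\mathcal O_\nu}$, and Lemma \ref{lem-lens} excludes fixed points on $\p\mathcal O_\nu$. Arguing as in Lemma \ref{lem-sum}, we may replace $\Phi^{\ell_0}$ by $\Phi_{\ep h,G}$ with $\ep$ small, and then by $\Phi_{\ep h,G+R}$.

As $\ep\to0$, fixed points of the last map in $\mathcal O_\nu$ converge to $(4\pi\delta_{z_1},4\pi\delta_{z_2})$, with $z_i=x_i+\sqrt{-1}\,y_i\in\overline{B_i}$. By \eqref{balance}, $(z_1,z_2)$ is a critical point of
\[
W=\log y_1+\log(\omega(x_2)-y_2)+2\log|z_1-z_2|.
\]
The only such point $(P_1,P_2)$ has $x_1=x_2=a_\nu$, $y_1=e^{-\nu}/4$ and $y_2=3e^{-\nu}/4$. The Hessian there has no mixed $xy$ terms. It is negative definite in $(y_1,y_2)$, and in $(x_1,x_2)$ it equals
\[
\frac{2(dx_1-dx_2)^2}{(y_2-y_1)^2}+\frac{\omega''(a_\nu)}{\omega(a_\nu)-y_2}\,dx_2^2,\qquad\omega''(a_\nu)<0.
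\]
So it is nondegenerate, with the same signature as $q_-(z_1)+q_0(z_2)$.

Take small discs $D_i$ centred at $P_i$, and let $D_i'$ be the concentric discs of half the radius. For small $\ep$ we may replace $\mathcal O_\nu$ by the set
\begin{equation}\label{last}
\big|\,\|\mu_i\|_{L^1(D_i')}-4\pi\big|<1,\qquad\|\mu_i\|_{L^1(M\setminus D_i')}<1,\qquad i=1,2,
\end{equation}
which contains the same fixed points. Consider any map $\Phi_{\ep V,K}$ with $V_i=e^{F_i-\phi}$ on $D_i$, $F_i$ smooth, and $K=\Gamma+\mathrm{const}$ on each $D_i\times D_i$. By Proposition \ref{prop-conc} and \eqref{balance}, its fixed points in the closure of \eqref{last} concentrate, as $\ep\to0$, at critical points of
\[
F_1(z_1)+F_2(z_2)-4\pi K(z_1,z_2),\qquad(z_1,z_2)\in\overline{D_1}\times\overline{D_2}.
\]
Hence the index for small $\ep$ is unchanged along any path of such maps for which $(P_1,P_2)$ remains the only critical point.

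We first deform $V_i$ to zero outside $D_i$. The kernel can be prescribed freely on $\overline{D_1}\times\overline{D_2}$, so we can realize any deformation of $W$. As the discs are small, we may deform $W$ linearly to its quadratic Taylor polynomial. We then pass through nondegenerate quadratic forms to $t(q_-+q_0)$, with $t$ large, written in coordinates in which each $D_i$ is the unit disc. We do this so that, at the end, $K=0$ on $D_1\times D_2$ and $K=\Gamma$ on $D_i\times D_i$ in these coordinates.

The resulting map is a product of two scalar model problems \eqref{model}. By Lemma \ref{lem-weyl}, their indices are the linear coefficients of $1-\x_1$ and $(1-\x_2)^{-1}$. The product is $-1$, and Theorem \ref{thm-blow} is proved. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BJMR} L. Battaglia, A. Jevnikar, A. Malchiodi and D. Ruiz, A general existence result for the Toda system on compact surfaces, Adv. Math. 285 (2015), 937--979.

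\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CL} C.-C. Chen and C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{ChenLi} W. Chen and C. Li, A priori estimates for prescribing scalar curvature equations, Ann. of Math. 145 (1997), 547--564.

\bibitem{DLR} F. De Marchis, R. L\'opez-Soriano and D. Ruiz, Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials, J. Math. Pures Appl. 115 (2018), 237--267.

\bibitem{DJLW} W. Ding, J. Jost, J. Li and G. Wang, The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, Asian J. Math. 1 (1997), 230--248.

\bibitem{Fei} Q. Fei, Existence results of singular Toda systems with sign-changing weight functions, arXiv:2412.08914.

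\bibitem{GD} A. Granas and J. Dugundji, Fixed Point Theory, Springer, New York, 2003.

\bibitem{HWZ} Z. Hu, H. Wang and L. Zhang, Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary, arXiv:2612.00743.

\bibitem{JLW} J. Jost, C.-S. Lin and G. Wang, Analytic aspects of the Toda system. II. Bubbling behavior and existence of solutions, Comm. Pure Appl. Math. 59 (2006), 526--558.

\bibitem{JW} J. Jost and G. Wang, Analytic aspects of the Toda system. I. A Moser--Trudinger inequality, Comm. Pure Appl. Math. 54 (2001), 1289--1319.

\bibitem{Kac} V. G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.

\bibitem{KW} J. L. Kazdan and F. W. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974), 14--47.

\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, The topological degree of the regular $SU(3)$ Toda system, arXiv:2611.20013.

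\bibitem{LLWYZ2} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, Degree counting for singular $SU(3)$ Toda systems, arXiv:2611.40595.

\bibitem{LLWY} Y. Lee, C.-S. Lin, J. Wei and W. Yang, Degree counting and shadow system for Toda system of rank two: one bubbling, J. Differential Equations 264 (2018), 4343--4401.

\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{LT} C.-S. Lin and G. Tarantello, When ``blow-up'' does not imply ``concentration'': a detour from Br\'ezis--Merle's result, C. R. Math. Acad. Sci. Paris 354 (2016), 493--498.

\bibitem{LWYZ} C.-S. Lin, J. Wei, W. Yang and L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, Anal. PDE 11 (2018), 873--898.

\bibitem{LYZ} C.-S. Lin, W. Yang and X. Zhong, A priori estimates of Toda systems, I: the Lie algebras of $A_n$, $B_n$, $C_n$ and $G_2$, J. Differential Geom. 114 (2020), 337--391.

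\bibitem{SZ} L. Sun and J. Zhu, Existence of Kazdan--Warner equation with sign-changing prescribed function, Calc. Var. Partial Differential Equations 63 (2024), Paper No. 52.

\bibitem{SZ1} L. Sun and X. Zhu, Existence results for Toda systems with sign-changing prescribed functions: Part I, arXiv:2412.05578.

\bibitem{SZ2} L. Sun and X. Zhu, Existence results for Toda systems with sign-changing prescribed functions: Part II, arXiv:2412.07537.

\bibitem{Z} X. Zhu, Another remark on a result of Ding--Jost--Li--Wang, Proc. Amer. Math. Soc. 152 (2024), 639--651.

\end{thebibliography}
\end{document}
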